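\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\chain}{\operatorname{Chain}}

\begin{document}

\title[Lefschetz index]{The Lefschetz index of a family of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The fundamental group of the complement of a hypersurface in $\PP^n$ is
generated by loops that lie on a general line. Koll\'ar \cite{Kol15},
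extending his work on very free rational curves \cite{Kol00, Kol03},
asked which other families behave like lines in this respect.
He found necessary conditions, proved that they give surjectivity up to
finite index, and stated a theorem that determines the index for smooth
families. In this note we compute the index for every family.
We show that Koll\'ar's theorem needs a correction, and we prove the
corrected statement without its smoothness, surjectivity and
connectivity assumptions on the family. We then settle the question
for all smooth families of proper varieties on Fano complete
intersections. This confirms a prediction of \cite{Kol15} about conics
and cubics.

We work over $\CC$, and varieties are irreducible.
Statements of \cite{Kol15} are quoted from the arXiv version.

\begin{defn}\label{family.defn}
A {\it family} over $X$ is a pair of dominant morphisms of normal varieties
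$$
M\stackrel{p}{\leftarrow} C_M\stackrel{u}{\to} X
$$
such that the general fiber $C_m$ of $p$ is irreducible.
For a dense Zariski open subset $X^0\subset X$ put
$$
\Gamma(X^0):=\im\bigl[\pi_1\bigl(C_m\cap u^{-1}(X^0)\bigr)\to\pi_1(X^0)\bigr].
$$
Here $m$ lies in a dense open subset of $M$, depending on $X^0$, on which
the conjugacy class of this subgroup is constant; see (\ref{facts.say}).
The {\it Lefschetz index} is
$$
\lambda(C_M/X):=\sup_{X^0}\ \bigl|\pi_1(X^0):\Gamma(X^0)\bigr|.
$$
The {\it Lefschetz property} of \cite{Kol15} says that $\lambda=1$,
and the {\it weak Lefschetz property} says that $\lambda<\infty$.

We write $C_M\to Y\to X$ for the Stein factorization of $u$. Thus $Y$ is
the normalization of $X$ in the algebraic closure of $\CC(X)$ in
$\CC(C_M)$, and $\delta:=\deg(Y/X)$ is the number of irreducible
components of a general fiber of $u$.
\end{defn}

\begin{defn}\label{chain.defn}
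Choose a smooth, dense open subset $C\subset C_M$ on which $p$ and $u$
are smooth. Let $\chain(r)$ be the scheme of sequences
$(c_0,\dots,c_{2r-1})\in C^{2r}$ satisfying
$$
p(c_0)=p(c_1),\quad u(c_1)=u(c_2),\quad p(c_2)=p(c_3),\quad\dots,\quad
p(c_{2r-2})=p(c_{2r-1}).
$$
Such a sequence describes $r$ members of the family that join
$\alpha:=u(c_0)$ to $\beta:=u(c_{2r-1})$. Let $\nu_r(C_M/X)\geq 0$ be the
number of irreducible components of a general fiber of
$\alpha\times\beta:\chain(r)\to X\times X$.
The projections $\chain(r)\to C$ are smooth, so shrinking $C$ replaces
$\chain(r)$ by a dense open subset. Hence $\nu_r$ does not depend on $C$.
We call $X$ {\it generically connected} by the family if $\nu_r>0$ for
some $r$.
\end{defn}

Our first theorem has no assumptions.

\begin{thm}\label{index.thm}
Let $M\leftarrow C_M\to X$ be a family and $r>\frac12\dim X$ an integer.
\begin{enumerate}
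\item The Lefschetz property holds iff $\nu_r(C_M/X)=1$.
\item The weak Lefschetz property holds iff $\nu_r(C_M/Y)>0$, and then
$$
\lambda(C_M/X)=\delta\cdot \nu_r(C_M/Y).
$$
\item If $\delta=1$, then the dual family $X\leftarrow C_M\to M$ has the
same Lefschetz index.
\end{enumerate}
\end{thm}

The bound on $r$ is optimal in every dimension by Example \ref{sharp.exmp}.
For $\delta=1$ and $r=\dim X$, the inequality $\lambda\leq\nu_r$ is
\cite[Cor.17]{Kol15}. The reverse inequality is what closes the gap between
the necessary and the sufficient conditions of \cite[Prop.4]{Kol15}.
Counts of quasi-lines through two points were related to covers
by Ionescu and Naie \cite{IN03}. Recent finiteness theorems for
fundamental groups that use free curves are in \cite{JLR25}.

The main theorem of \cite{Kol15}, Theorem 5 there, aims to read off the
index from $X$ itself. It assumes that $X$ is smooth and generically
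connected, that $p$ and $u$ are smooth with irreducible fibers, and that $u$
is surjective. It asserts that
$$
\Gamma(X^0)=j_*^{-1}\bigl(\Gamma(X)\bigr)
\eqno{(*)}
$$
for every dense open subset $j:X^0\hookrightarrow X$.
These assumptions do not suffice.

\begin{exmp}\label{counter.exmp}
(\ref{counter.exmp}.1) Fix $d\geq 2$. Let $X$ be the $\PP^1$-bundle
$\PP\bigl(\cO\oplus\cO(d,-d)\bigr)$ over $Q:=\PP^1\times\PP^1$, with its two
disjoint sections $D_0,D_\infty$. Over a smooth curve $B\subset Q$ of
bidegree $(1,1)$ the bundle is $B\times \PP^1$. Consider the family of all
curves $B\times\{z\}$. Then $p$ is a $\PP^1$-bundle. The map $u$ is a base
change of the evaluation map $\mathrm{PGL}_2\times\PP^1\to Q$ of the curves
$B$, so it is smooth and surjective with irreducible fibers.

Set $X^0:=X\setminus(D_0\cup D_\infty)$. The $\CC^*$-bundle associated to
$\cO(1,-1)$ is the complement of two skew lines in $\PP^3$, and $X^0$ is its
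quotient by a free action of $\mu_d$. Hence $\pi_1(X^0)=\ZZ/d$.
A line in $\PP^3$ that misses the two skew lines maps to a member of our
family, so $X$ is generically connected. The general member is a $\PP^1$
contained in $X^0$, so $\Gamma(X^0)=1$. Since $X$ is simply connected, the
right side of $(*)$ is $\ZZ/d$.
The parametrizations of these curves form an open subset of
$\mor(\PP^1,X)$ and they are free, so \cite[Cor.6]{Kol15} fails as well.

(\ref{counter.exmp}.2) Every finite group $G$ occurs as the discrepancy
between the two sides of $(*)$. Embed $G$ in $\mathrm{SL}_N$ and let $X$ be a
smooth, projective, equivariant compactification of $X^0:=\mathrm{SL}_N/G$.
Take $M:=X$, $C_M:=X\times \mathrm{SL}_N$ and $u(m,g):=gm$.
All the assumptions above hold and $X$ is unirational, hence simply connected.
However $\pi_1(X^0)=G$ and $\Gamma(X^0)=1$.
\end{exmp}

The step that fails is in \cite[Par.20]{Kol15}, where a general $C_m$ is
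taken to meet a certain branch divisor. Surjectivity of $u$ only ensures that
some $C_m$ meets it. The right invariant is the following.
For a prime divisor $D$ on a smooth $X$, consider the prime divisors
$E\subset C_M$ that dominate both $D$ and $M$. Let $e(D)$ be the greatest
common divisor of their multiplicities in $u^*D$, with $e(D):=0$ if there are
none. If $u$ is smooth, then $e(D)=1$ when the general $u(C_m)$ meets $D$, and
$e(D)=0$ otherwise.

\begin{thm}\label{main.thm}
Let $M\leftarrow C_M\stackrel{u}{\to} X$ be a family such that $X$ is smooth
and the general fiber of $u$ is irreducible. Let $j:X^0\hookrightarrow X$
be a dense open subset.
\begin{enumerate}
\item $\Gamma(X^0)$ is normal in $\pi_1(X^0)$. It contains $\gamma_D^{e(D)}$
for every prime divisor $D\subset X\setminus X^0$, where $\gamma_D$ is a
small loop around $D$.
\item If $e(D)=1$ for all these divisors, then $(*)$ holds.
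\end{enumerate}
Assume in addition that $X$ is generically connected, and let
$r>\frac12\dim X$.
\begin{enumerate}\setcounter{enumi}{2}
\item Only finitely many prime divisors have $e(D)\neq 1$. If $X^*$ is the
complement of their union, then $(*)$ holds with $X^*$ in place of $X$, and
$$
\lambda(C_M/X)=\bigl|\pi_1(X^*):\Gamma(X^*)\bigr|=\nu_r(C_M/X).
$$
\item $(*)$ holds for every $X^0\subset X$ iff
$\bigl|\pi_1(X):\Gamma(X)\bigr|=\nu_r(C_M/X)$.
\end{enumerate}
\end{thm}

For free rational curves $u$ is smooth, and the general curve
lies in $X^*$. So we get the following replacement for \cite[Cor.6]{Kol15}.

\begin{cor}\label{free.cor}
Let $X$ be smooth and $M\subset\mor(\PP^1,X)$ an irreducible open subset of
free maps. Assume that $M\times \PP^1\to X$ has irreducible general fiber and
that $X$ is generically connected. Then the general curve misses only finitely
many prime divisors, and the Lefschetz index is the order of the fundamental
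group of their complement. \qed
\end{cor}

In particular, the applications in \cite{Kol15} to Fano manifolds of Picard
number 1 remain valid.

In practice the irreducibility of the fibers of $u$ is the hard condition to
check. Koll\'ar verified it for lines on Fano complete intersections of index
$\geq 3$. He predicted that conics work for index 2 and cubics for index 1
\cite[Rem.10]{Kol15}. We show that on these varieties irreducibility and
connectivity are automatic, with one exception.
By a {\it complete intersection} we mean a smooth projective variety $X$ of
dimension $n\geq 2$ that has an ample line bundle $L$ with
$$
\textstyle\bigoplus_{k\geq 0}H^0(X,L^k)\cong\CC[x_0,\dots,x_N]/(F_1,\dots,F_{N-n}),
$$
where the $x_j$ and $F_i$ are homogeneous of positive degrees $w_j$ and $d_i$.
This covers all smooth complete intersections of dimension $\geq 2$ in $\PP^N$,
and also weighted ones such as smooth cyclic covers of $\PP^n$.

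\begin{thm}\label{fano.thm}
Let $X$ be a Fano complete intersection and
$M\stackrel{p}{\leftarrow} C_M\stackrel{u}{\to} X$ a family such that $p$ is
proper, $u$ is smooth and the general $u(C_m)$ is not a point.
Then one of the following holds.
\begin{enumerate}
\item The family has the Lefschetz property. In particular, the general fiber
of $u$ is irreducible.
\item The general $u(C_m)$ is a rational curve of anticanonical degree $2$, and
the weak Lefschetz property fails.
\end{enumerate}
\end{thm}

There is no restriction on the index of $X$, or on the dimension, degree or
genus of the members.

\begin{cor}\label{cubics.cor}
Let $X\subset\PP^N$ be a smooth Fano complete intersection of dimension
$\geq 2$. If its index is $2$, then $X$ contains free conics. If its index is
$1$, then $X$ contains free rational cubics. In both cases, every irreducible
component of the space of these curves has the Lefschetz property.
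\end{cor}

Theorem \ref{fano.thm} is deduced from a statement about ramification divisors.

\begin{thm}\label{cover.thm}
Let $X$ be a Fano complete intersection of dimension $n$ and $f:Z\to X$ a
generically finite morphism of degree $\geq 2$ from a smooth projective
variety onto $X$. Let $R$ be its ramification divisor. Then
$\kappa(Z,R)\geq n-1$. If equality holds, then the general fiber of the Iitaka
fibration of $R$ maps onto a rational curve of anticanonical degree $2$.
\end{thm}

For finite covers of projective spaces and of quadrics of dimension $\geq 3$,
the divisor $R$ is even ample \cite{Ein82, PS04}. Covers with $R$ not big are
the $a$-covers of Lehmann and Tanimoto, who used them to study reducible
fibers of evaluation maps \cite{LT19}. For Fano threefolds they are classified
in \cite{LT19, LT21, BLRT22}. The use of minimal models to study such covers
is standard; see for instance \cite{Sen21}.

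\begin{rem}
Neither assumption on $X$ can be dropped from Theorem \ref{fano.thm}.
The lines in the fibers of $\PP^2\times\PP^2\to\PP^2$ have anticanonical degree
3 and the Lefschetz property fails for them. Next, let $A$ be the Jacobian of a
curve of genus 2. The minimal resolution $X$ of $A/\pm1$ is a smooth
intersection of three quadrics in $\PP^5$. Fix a smooth curve in $A$ and take
its translates that avoid the 2-torsion points. They give a family over $X$
with $p$ proper and $u$ smooth, but $\delta\geq 2$.

We do not know whether, for families as in Theorem \ref{fano.thm}, the weak
Lefschetz property implies the Lefschetz property on every Fano manifold of
Picard number 1. We also do not treat positive characteristic.
\end{rem}

We start with the duality (\ref{index.thm}.3), which is the source of the
lower bound for $\lambda$, and then prove Theorems \ref{index.thm} and
\ref{main.thm}. After that we turn to Fano varieties. The existence
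statements of Corollary \ref{cubics.cor} are proved at the end.

\subsection*{Duality}{\ }

\begin{say}[Fundamental groups of general fibers]\label{facts.say}
We use two standard facts. If $V$ is a normal variety and $V^0$ is a dense open
subset, then $\pi_1(V^0)\to\pi_1(V)$ is onto \cite[2.10]{Kol95}.
A morphism of varieties is a topological fiber bundle over a dense open subset
of the target \cite[p.43]{GM88}.

Let $V\to W$ be a dominant morphism of normal varieties whose general fiber has
$k$ irreducible components. The general fiber is normal, so these are also its
connected components. The two facts and the homotopy sequence give the following.

(\ref{facts.say}.1) The image of $\pi_1(V)$ has index at most $k$ in $\pi_1(W)$.

(\ref{facts.say}.2) If $k=1$, then the image of the fundamental group of a
general fiber is normal in $\pi_1(V)$.

Now take a family. The conjugacy class of $\Gamma(X^0)$ is well defined since
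$u^{-1}(X^0)\to M$ is a fiber bundle over a dense open set. By
(\ref{facts.say}.1--2), $\Gamma(X^0)$ is normal if $\delta=1$.
Since the general $C_m$ is normal, shrinking $C_M$ does not change
$\Gamma(X^0)$, and $\Gamma(X^1)$ maps onto $\Gamma(X^0)$ for $X^1\subset X^0$.
Thus the index of $\Gamma(X^0)$ can only grow when $X^0$ shrinks, and
$\lambda$ is unchanged if we pass to dense open subsets of $M$, $C_M$ and $X$.

For small $X^0$, its preimage $Y^0\subset Y$ is an \'etale cover of degree
$\delta$ and $\Gamma(X^0)=\Gamma(Y^0)$. Every dense open subset of $Y$ contains
such a $Y^0$. Therefore
$$
\lambda(C_M/X)=\delta\cdot\lambda(C_M/Y).
\eqno{(\ref{facts.say}.3)}
$$
\end{say}

\begin{prop}\label{dual.prop}
If $\delta=1$, then $\lambda(C_M/X)=\lambda(C_M/M)$.
\end{prop}

Proof. For dense open subsets $X^0\subset X$ and $M^0\subset M$ put
$C^0:=u^{-1}(X^0)\cap p^{-1}(M^0)$. By (\ref{facts.say}.1), $\pi_1(C^0)$ maps
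onto both $\pi_1(X^0)$ and $\pi_1(M^0)$. Let $K_u$ and $K_p$ be the kernels
and set
$$
G(X^0,M^0):=\pi_1(C^0)/K_uK_p .
$$
If $X^1\subset X^0$ and $M^1\subset M^0$, then $G(X^1,M^1)$ maps onto
$G(X^0,M^0)$. Fix $X^0$. For all sufficiently small $M^0$, the map $C^0\to M^0$
is a fiber bundle, so $K_p$ is the image of $\pi_1(C_m\cap u^{-1}(X^0))$.
Hence
$$
G(X^0,M^0)=\pi_1(X^0)/\Gamma(X^0).
\eqno{(\ref{dual.prop}.1)}
$$
It follows that $\lambda(C_M/X)$ is the supremum of the orders of all the groups
$G(X^0,M^0)$. This description is symmetric in $X$ and $M$. \qed

\subsection*{Proof of Theorem \ref{index.thm}}{\ }

In Paragraphs \ref{growth.say}--\ref{lower.say} we assume that $\delta=1$.
After shrinking, we may assume that $M$, $C:=C_M$ and $X$ are smooth and
quasi-projective, and that $p,u$ are smooth and surjective with irreducible
fibers. Set $n:=\dim X$ and fix $r>n/2$.

\begin{say}[Growth of chains]\label{growth.say}
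We refine the usual dimension count, as in \cite[IV.4.13]{Kol96}, by working in
$C$ rather than in $X$. Put $q_k:=p$ for odd $k$ and $q_k:=u$ for even $k$.
Fix $x\in X$ and let
$$
P_k:=\bigl\{(c_0,\dots,c_k)\in C^{k+1}:\ u(c_0)=x,\ \
q_i(c_{i-1})=q_i(c_i)\mbox{ for }1\leq i\leq k\bigr\}.
$$
The map $P_k\to P_{k-1}$ is a base change of $q_k$, so every $P_k$ is smooth
and irreducible. Note that $P_{2r-1}=\alpha^{-1}(x)\subset\chain(r)$.

Let $V_k\subset C$ be the closure of the image of $c_k:P_k\to C$.
Since $q_k$ is open, $V_k$ is the smallest closed union of $q_k$-fibers that
contains $V_{k-1}$. So if $V_{k-1}=V_k$, then this set is a union of fibers of
both $p$ and $u$, and the sequence is constant from there on. The $V_k$ are
irreducible and $V_0=u^{-1}(x)$ has codimension $n$. Hence the sequence is
constant for $k\geq n$. Its limit $V(x)$ is the smallest closed set that contains
$u^{-1}(x)$ and is a union of fibers of both maps.

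As $2r-1\geq n$, we have $V_{2r-1}=V(x)$. Thus $W(x):=u(V(x))$ is the closure of
$\beta(\alpha^{-1}(x))$. We conclude that $\nu_r>0$ iff $V(x)=C$ for general $x$,
iff $X$ is generically connected.
\end{say}

\begin{say}[The case $\nu_r=0$]\label{zero.say}
Here $W(x)\neq X$ for general $x$. Take closures in a projective
compactification of $X$. For general $x$, the closure of $W(x)$ is the fiber over
$x$ of the closure of the image of $\alpha\times\beta$. So $x\mapsto [\overline{W(x)}]$
is a rational map from $X$ to a Chow variety. It is nonconstant because $x\in W(x)$.
If $p(a)=p(b)$, then $V(u(a))=V(u(b))$ by minimality. Hence this map is constant
on the images of the members.

We obtain a dense open $X^0$ and a nonconstant morphism $t:X^0\to\CC^*$ that is
constant on each $u(C_m)\cap X^0$. The image of $t_*$ has finite index in
$\pi_1(\CC^*)$ by (\ref{facts.say}.1). Thus $\pi_1(X^0)/\Gamma(X^0)$ maps onto
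$\ZZ$, and $\lambda=\infty$.
\end{say}

\begin{say}[Upper bound]\label{upper.say}
Assume that $\nu_r>0$. This step is the chain lifting argument of
\cite[Cor.17]{Kol15}. Fix $X^0$, choose $M^0$ as in (\ref{dual.prop}.1) and put
$G:=\pi_1(X^0)/\Gamma(X^0)$. The map $\pi_1(C^0)\to G$ factors through both
$\pi_1(X^0)$ and $\pi_1(M^0)$. This gives topological $G$-covers
$\mathcal A\to X^0$ and $\mathcal B\to M^0$ with
$u^*\mathcal A\cong p^*\mathcal B$ on $C^0$.

Let $x$ be general and let $P^0\subset P_{2r-1}$ be the dense open subset where
all $c_i$ lie in $C^0$. Applying the isomorphism at $c_0,\dots,c_{2r-1}$ in turn
shows that $\beta^*\mathcal A\cong\alpha^*\mathcal A$ on $P^0$.
Since $\alpha$ is constant on $P^0$, this cover is trivial. That is,
$\beta_*\pi_1(P^0)\subset\Gamma(X^0)$. The general fiber of $\beta:P^0\to X^0$ has
$\nu_r$ components, so $|G|\leq\nu_r$ by (\ref{facts.say}.1).
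Hence $\lambda\leq \nu_r$.
\end{say}

\begin{say}[Lower bound]\label{lower.say}
Again assume that $\nu_r>0$ and that $x$ is general. We have
$$
P_{2r-1}=P_{2r-2}\times_M C,
$$
where $\phi:P_{2r-2}\to M$ is given by $p(c_{2r-2})$.
The map $\phi$ is dominant because $V_{2r-1}=C$.
Choose a dense open $M^0\subset M$ over which $\phi$ is smooth and a topological
fiber bundle. Let $\Phi$ be the set of components of one fiber.
Since $\phi^{-1}(M^0)$ is connected, $\pi_1(M^0)$ acts transitively on $\Phi$.

For general $y\in X$ put $C^y:=u^{-1}(y)\cap p^{-1}(M^0)$. Then
$P_{2r-2}\times_M C^y$ is a smooth, dense open subset of the fiber of
$\beta:P_{2r-1}\to X$ over $y$. It therefore has $\nu_r$ connected components.
It is also a fiber bundle over $C^y$, so its components correspond to the
orbits of $\pi_1(C^y)$ on $\Phi$. The number of these orbits is at most the index
of the image of $\pi_1(C^y)$ in $\pi_1(M^0)$.
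But $u^{-1}(y)$ is a general member of the dual family.
By Proposition \ref{dual.prop},
$$
\nu_r\leq\lambda(C_M/M)=\lambda(C_M/X).
$$
\end{say}

\begin{say}[End of the proof]
Now let $\delta$ be arbitrary. Part (3) is Proposition \ref{dual.prop}.
Part (2) follows from (\ref{facts.say}.3) and from
Paragraphs \ref{zero.say}--\ref{lower.say} applied over $Y$.
If $\lambda=1$, then $\delta=1$ and $\nu_r(C_M/X)=1$ by (2).
Conversely, assume that $\nu_r(C_M/X)=1$. The dominant map
$\chain(r)\to X\times X$ factors through $Y\times Y$, so its general fiber has at
least $\delta^2$ components. Thus $\delta=1$, and $\lambda=1$ by (2). \qed
\end{say}

\subsection*{Proof of Theorem \ref{main.thm}}{\ }

\begin{say}[Loops around divisors]
Normality of $\Gamma(X^0)$ was noted in (\ref{facts.say}).
Let $E\subset C_M$ be a prime divisor that dominates $D$ and $M$ and has
multiplicity $k$ in $u^*D$. Let $c\in E$ be a general point. Then $C_M$ is smooth
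at $c$, the map $E\to M$ is smooth at $c$, and $m:=p(c)$ is general.
Moreover $u^*D=kE$ near $c$, and $X\setminus X^0$ is smooth and equal to $D$
near $u(c)$. So there is a small disc in $C_m$ that meets $E$ transversally at
$c$, and its boundary maps to a conjugate of $\gamma_D^k$.
By normality, $\gamma_D^k\in\Gamma(X^0)$. Letting $E$ vary proves (1).

Since $X$ is smooth, the kernel of $j_*$ is normally generated by the loops
$\gamma_D$. Under the assumption of (2) it is thus contained in $\Gamma(X^0)$.
Together with $j_*\Gamma(X^0)=\Gamma(X)$, this gives $(*)$.
\end{say}

\begin{say}[Finiteness]
Choose a dense open $C\subset C_M$ such that $p$ and $u$ restrict to smooth
morphisms with irreducible fibers onto open subsets $M^1\subset M$ and
$X^1\subset X$. Only finitely many prime divisors miss $X^1$.
Let $D$ be one that meets $X^1$ and has $e(D)\neq1$.
Then $E:=C\cap u^{-1}(D)$ is reduced and irreducible and dominates $D$, so it does
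not dominate $M$. The preimage in $C$ of the closure of $p(E)$ is then an
irreducible, proper closed subset that contains $E$. So it equals $E$, and $E$ is a
union of fibers of $p|_C$.

It follows that a chain in $C$ that starts in $D$ also ends in $D$. Hence the image of
$\alpha\times\beta$ is disjoint from $D\times(X\setminus D)$.
This image contains a dense open subset of $X\times X$, whose complement has to contain
$D\times X$. There are only finitely many such $D$.

Now apply (2) to $X^*$. It shows that $\Gamma(X^0)$ has the same index for all
$X^0\subset X^*$, and this index is $\lambda$. With Theorem \ref{index.thm} we
get (3). Finally, $\Gamma(X^0)$ is always contained in $j_*^{-1}\Gamma(X)$, and its
index is at most $\nu_r$, with equality for small $X^0$. This proves (4). \qed
\end{say}

\begin{exmp}\label{sharp.exmp}
(\ref{sharp.exmp}.1) Let $X=M=\Af^n$, $C_M=M\times\Af^1$ and
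$u(m,t)=m+\gamma(t)$, where $\gamma(t):=(t,t^3,\dots,t^{2n-1})$.
Then $u$ is smooth with irreducible fibers. If the general member misses a divisor
$(h=0)$, then $h(m+\gamma(t))$ is independent of $t$. The translations that
preserve $h$ form a linear subspace, and the $\gamma(t)$ span $\Af^n$, so $h$ is
constant. Thus $e(D)=1$ for every $D$, and the Lefschetz property holds by
(\ref{main.thm}.2).

On the other hand, $\chain(r)\cong\Af^n\times\Af^{2r}$ and
$\beta=\alpha+\sum_{i=1}^r\bigl(\gamma(t_i)-\gamma(s_i)\bigr)$.
If $2r<n$, then $\nu_r=0$. If $2r=n$, then the involution
$(s_1,t_1)\mapsto(-t_1,-s_1)$ shows that $\nu_r$ is even.
So (\ref{index.thm}.1) fails for every $r\leq n/2$.

(\ref{sharp.exmp}.2) The exponent in (\ref{main.thm}.1) cannot be improved.
For $M=\CC^*$, $C_M=M\times\Af^1$ and $u(m,t)=mt^k\in X=\Af^1$, the origin has
$e=k$ and $\Gamma(\CC^*)=k\ZZ$.
The irreducibility assumption is also needed. If $M$ is a point and
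$u:\Af^1\to\Af^1$ is a general cubic polynomial, then every $e(D)$ equals 1,
but $\lambda=3$.
\end{exmp}

\subsection*{Covers of Fano varieties}{\ }

The next result holds for every Fano manifold. Its main point is that the
map to $X$ stays regular in codimension 2 when we run the minimal model program.

\begin{prop}\label{model.prop}
Let $X$ be a Fano manifold and $f:Z\to X$ a generically finite morphism from a
smooth projective variety onto $X$, with ramification divisor $R$.
There is a birational contraction $\phi:Z\dashrightarrow Z'$ to a projective,
$\QQ$-factorial, terminal variety with the following properties.
\begin{enumerate}
\item $R':=\phi_*R$ is semiample, and $H^0(Z,kR)=H^0(Z',kR')$ for sufficiently
divisible $k>0$.
\item $g:=f\circ\phi^{-1}$ is a morphism on a smooth open set $U\subset Z'$ whose
complement has codimension $\geq 3$. Its ramification divisor is $R'|_U$.
\item If $\kappa(Z,R)=0$, then $R'=0$ and $-K_{Z'}$ is nef and big.
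\end{enumerate}
\end{prop}

Proof. Choose $s\geq2$ such that $-sK_X$ is very ample. Let $\Delta$ be
$\frac1s$ times the pull-back of a general member of $|-sK_X|$.
Then $(Z,\Delta)$ is klt, $\Delta$ is big and $K_Z+\Delta\sim_\QQ R\geq0$.
By \cite[1.4.2 and 3.9.2]{BCHM10}, a minimal model program for $(Z,\Delta)$ ends
with a $\QQ$-factorial model $(Z',\Delta')$ that satisfies (1).

If $\kappa(Z,R)=0$, then $R'\sim_\QQ0$, so $R'=0$. In this case we go on and run a
minimal model program for the klt pair $(Z',(1+\epsilon)\Delta')$, whose log canonical
class is $\epsilon\Delta'$. No divisor is contracted, because $s\Delta'$ moves in a
linear system without fixed components. We replace $Z'$ by the outcome.
Then $-K_{Z'}\sim_\QQ\Delta'$ is nef and big, which is (3).

Let $W$ be any smooth projective variety with birational morphisms $\rho:W\to Z$
and $\sigma:W\to Z'$ that resolve $\phi$. Put $h:=f\circ\rho$.
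The divisor $\rho^*R-\sigma^*R'$ is effective and $\sigma$-exceptional, and it
contains the birational transform of every divisor contracted by $\phi$
\cite[3.38]{KM98}. The second program does not affect this, since it changes neither
$\sigma^*R'=0$ nor the set of contracted divisors.
The ramification divisor of $h$ is $R_W=\rho^*R+K_{W/Z}$, and $K_{W/Z}$ contains every
$\rho$-exceptional divisor. Summing over all $\sigma$-exceptional prime divisors $E$, we
can therefore write
$$
R_W=\sigma^*R'+\textstyle\sum a_EE\quad\mbox{with every}\quad a_E>0.
$$
Let $H_W:=-h^*K_X$, a nef Cartier divisor, and let $H':=\sigma_*H_W$.
By the negativity lemma \cite[3.39]{KM98},
$$
\sigma^*H'=H_W+\textstyle\sum b_EE\quad\mbox{with every}\quad b_E\geq0.
$$
Since $K_W=R_W-H_W$, we obtain
$$
K_W=\sigma^*K_{Z'}+\textstyle\sum(a_E+b_E)E.
$$
Hence $Z'$ is terminal, and so it is smooth in codimension 2 \cite[5.18]{KM98}.

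Let $B\subset Z'$ be a subvariety of codimension 2. Choose $W$ so that it contains the
divisor $E$ obtained by blowing up the generic point of $B$. Then $a_E+b_E=1$.
The Weil divisor $H'$ is Cartier at the generic point of $B$, so $b_E$ is an integer.
As $a_E>0$, this forces $b_E=0$.
Take $D\in|-sK_X|$ that does not contain $h(E)$, and put $D':=\sigma_*h^*D$.
The coefficient of $E$ in $\sigma^*D'$ is $sb_E=0$, so $B\not\subset D'$.
The divisors $D'$, for $D\in|-sK_X|$, form the linear system that defines $g$.
Hence $g$ is regular at the generic point of $B$. This proves (2). \qed

\begin{say}[Differentials on complete intersections]\label{cone.say}
Let $(X,L)$ be a complete intersection and $\hat X\to X$ the punctured affine cone,
which is a $\CC^*$-bundle. The sheaf $\Omega_{\hat X}$ descends to a vector bundle $\cE$
on $X$ that sits in an exact sequence $0\to\Omega_X\to\cE\to\cO_X\to0$.
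The conormal sequence of $\hat X\subset\Af^{N+1}$ descends to
$$
0\to\textstyle\bigoplus_i L^{-d_i}\to\bigoplus_j L^{-w_j}\to\cE\to0.
\eqno{(\ref{cone.say}.1)}
$$
In particular $-K_X\sim\iota L$, where $\iota:=\sum w_j-\sum d_i$.

Let $S$ be a smooth projective surface and $h:S\to X$ a morphism with 2-dimensional
image. Negative powers of $h^*L$ have no $H^0$ and, by Kawamata--Viehweg vanishing,
no $H^1$. So (\ref{cone.say}.1) gives
$$
H^0\bigl(S,h^*(\Omega_X\otimes L^{-k})\bigr)=0\quad\mbox{for}\quad k\geq0.
\eqno{(\ref{cone.say}.2)}
$$
\end{say}

\begin{say}[Proof of Theorem \ref{cover.thm}]
Take $Z'$, $U$ and $g$ as in Proposition \ref{model.prop}. Let $\tau:Z'\to T$ be the
contraction defined by $R'$, and let $F$ be a general fiber. Then
$\kappa:=\kappa(Z,R)=\dim T$. The restriction $R'|_F$ is effective and numerically
trivial, so $F$ is disjoint from $R'$. Thus $g$ is \'etale along $F\cap U$.
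Also $F\setminus U$ has codimension $\geq3$ in $F$.

{\it Case 1: $1\leq\kappa\leq n-2$.} Cutting $F$ by general very ample divisors, we get
a smooth projective surface $S\subset F\cap U$. Then $g|_S$ is finite and
$g^*\Omega_X|_S\cong\Omega_U|_S$. A nonzero cotangent vector of $T$ at $\tau(F)$ pulls
back to a nonzero section of $\Omega_U|_S$. This contradicts (\ref{cone.say}.2).

{\it Case 2: $\kappa=0$.} Now $g:U\to X$ is \'etale. The line bundle $L_U:=g^*L$
extends to a Weil divisor $L'$ on $Z'$ with $\iota L'\sim-K_{Z'}$, so $L'$ is nef and big.
We claim that
$$
H^1(U,L_U^k)=0\quad\mbox{for every}\quad k\in\ZZ.
$$
The sheaves $\cO_{Z'}(kL')$ are Cohen--Macaulay \cite[5.25]{KM98} and $Z'\setminus U$ has
codimension $\geq3$. So the group in question equals $H^1(Z',\cO_{Z'}(kL'))$.
By Kawamata--Viehweg vanishing in the form \cite[2.70]{KM98}, we have
$H^i(Z',\cO_{Z'}(kL'))=0$ for $i<n$ and $k<0$. This settles $k<0$.
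For $k\geq0$ the group is Serre dual to $H^{n-1}(Z',\cO_{Z'}(-(k+\iota)L'))$, which is also
zero.

Next we show that every $s\in H^0(U,L_U^k)$ is a polynomial in the $x_j$.
For $k<0$ the section is zero, and for $k=0$ it is constant. For $k>0$, view $s$ as a
homogeneous function of degree $k$ on $\hat U:=U\times_X\hat X$.
Since $\hat U\to\hat X$ is \'etale, $ds$ is a section of $g^*\cE\otimes L_U^k$.
By (\ref{cone.say}.1) and the claim,
$$
ds=\textstyle\sum_j s_j\,dx_j\quad\mbox{for some}\quad s_j\in H^0\bigl(U,L_U^{k-w_j}\bigr).
$$
Contraction with the Euler vector field gives $ks=\sum_j w_jx_js_j$, and we conclude by
induction on $k$.

Since $L'$ is big, every rational function on $Z'$ is a quotient of two sections of some
$L_U^k$. Therefore $\CC(Z')=\CC(X)$, contrary to $\deg f\geq2$.

{\it Case 3: $\kappa=n-1$.} Here $F\subset U\setminus R'$ is a smooth projective curve with
trivial normal bundle. Hence
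$$
-\deg K_F=-K_U\cdot F=-K_X\cdot g_*F>0.
$$
So $F\cong\PP^1$ and $-K_X\cdot g_*F=2$. The rational curve $g(F)$ passes through a general
point of $X$, so it is free and has anticanonical degree at least 2
\cite[II.3.11]{Kol96}. Its degree is thus exactly 2. \qed
\end{say}

\subsection*{Proof of Theorem \ref{fano.thm}}{\ }

\begin{say}[Lifting the family]
Assume that $\lambda>1$. Then some $\Gamma(X^0)$ is contained in a proper subgroup of finite
index of $\pi_1(X^0)$. This is clear if $\lambda<\infty$ or $\delta>1$, and it follows from
(\ref{zero.say}) otherwise. Let $\tilde X\to X$ be the normal finite cover that corresponds
to this subgroup.

Choose a smooth, dense open $M^0\subset M$ over which $u^{-1}(X^0)\to M$ is a fiber bundle.
The lifts to $\tilde X$ of the maps $C_m\cap u^{-1}(X^0)\to X^0$ form a nonempty local system
of finite sets on $M^0$. A connected component of it is a finite \'etale cover $M'\to M^0$.
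Put $C':=C_M\times_MM'$. Then $C'\to X$ lifts to $\tilde X$ over $X^0$. The lift is a section of
a finite \'etale cover, so it is algebraic. Since $C'$ is smooth and $\tilde X\to X$ is finite,
it extends to a dominant morphism $\tilde u:C'\to\tilde X$.

The map $C'\to X$ is smooth, so it has a local analytic section through each point $c\in C'$.
Composing with $\tilde u$ gives a local section of $\tilde X\to X$ through $\tilde u(c)$.
The germ $(\tilde X,\tilde u(c))$ is normal, hence irreducible, so this section is onto the
germ. Thus $\tilde X\to X$ is \'etale at every point of $\tilde u(C')$.

Let $Z\to\tilde X$ be a projective resolution that is an isomorphism over the smooth locus,
and let $R$ be the ramification divisor of $Z\to X$. We have shown that $\tilde u$ is a dominant
morphism $C'\to Z\setminus R$. The rational functions in $H^0(Z,kR)$ are regular on
$Z\setminus R$, so they are constant on the proper, connected sets $\tilde u(C'_m)$.
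Hence the general $\tilde u(C'_m)$ lies in a general fiber of the Iitaka fibration of $R$.
It is not a point. By Theorem \ref{cover.thm}, we have $\kappa(Z,R)=n-1$, and $u(C_m)$ is a
rational curve of anticanonical degree 2.
\end{say}

\begin{say}[Curves of degree 2]
Conversely, assume that the general $u(C_m)$ is such a curve. Only finitely many of these curves
pass through a general point of $X$, since those that do are free. So the rational map
$c\mapsto[u(C_{p(c)})]$ from $C_M$ to the Chow variety takes finitely many values on a general
fiber of $u$. It therefore descends to $Y$. It is nonconstant because $n\geq2$, and it is constant
along general chains. Thus $\nu_r(C_M/Y)=0$, and $\lambda=\infty$ by Theorem \ref{index.thm}. \qed
\end{say}

\subsection*{Conics and cubics}{\ }

For a family of free rational curves, $p$ is proper and $u$ is smooth. The curves in
Corollary \ref{cubics.cor} have anticanonical degree 4 or 3. By Theorem \ref{fano.thm}, it only
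remains to show that they exist. Let $X\subset\PP^N$ have dimension $n$ and multidegree $(d_i)$,
with all $d_i\geq2$. The lines on $X$ through a point $x$ are cut out in $\PP^{N-1}$ by
$\sum d_i$ forms, of degrees $1,\dots,d_i$ for each $i$. If $x$ is general, then every rational
curve of degree $\leq3$ through $x$ is free \cite[II.3.11]{Kol96}.

\begin{say}[Index 2]
Here $\sum d_i=N-1$. The scheme of lines through a general point is nonempty and, by freeness,
smooth of dimension 0. So it consists of $\prod d_i!\geq2$ points. The union of two of these lines
can be smoothed to a free conic \cite[II.7.6]{Kol96}.
\end{say}

From now on the index is 1, that is, $\sum d_i=N$. If $n=2$, then $X$ has a birational morphism to
$\PP^2$, and general lines pull back to free cubics. So assume that $n\geq3$.
For hypersurfaces, the next lemma is a special case of Yu's theorem on the dimension of Fano
schemes \cite{Yu26}, whose proof also uses the lines through a general point of the swept variety.

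\begin{lem}\label{lines.lem}
The lines on $X$ sweep out an ample divisor. The set $\Sigma$ of points that lie on infinitely many
lines has codimension $\geq2$ in $X$.
\end{lem}

Proof. The union of the lines is locally the zero set of a resultant. It is nonempty by
\cite[Thm.2.1]{DM98}, and it is not $X$ since no line is free. So it is a divisor, which is ample
as $X$ has Picard number 1.

Suppose that $\Sigma$ contains a prime divisor $D$. Then there is an irreducible family of lines,
of dimension $\geq n-1$, whose union is $D$. Let $B$ be a resolution of its closure in the
Grassmannian, $\mathcal P\to B$ the universal line and $v:\mathcal P\to X$ the evaluation map.
The kernel $\cN$ of $v^*\Omega_X\to\Omega_{\mathcal P}$ is reflexive of rank 1, hence invertible.
It is a subbundle outside codimension 2, and over the smooth locus of $D$ it is the pull-back of
the conormal bundle of $D$.

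Let $\ell$ be a general fiber of $\mathcal P\to B$, and let $\mathcal K$ be the kernel of the
surjection $v^*T_X|_\ell\to\cN^{-1}|_\ell$. The bundle
$T_{\mathcal P}|_\ell\cong\cO(2)\oplus\cO^{\dim B}$ maps generically onto $\mathcal K$, and the map
is nonzero on $\cO(2)$. So $\deg\mathcal K\geq2$, and
$k:=\deg\cN|_\ell=\deg\mathcal K-1$ is positive.

Let $y\in D$ be general. Take a general curve in the positive dimensional fiber $v^{-1}(y)$ and pull
$\mathcal P$ back to its normalization. We get a ruled surface $S$ and a map $h:S\to X$ with
2-dimensional image that contracts a section to $y$. The line bundles $\cN|_S$ and $h^*\cO(k)$ are
trivial on this section and have degree $k$ on the rulings, so they are isomorphic.
The map $\cN|_S\to h^*\Omega_X$ is nonzero along the section. This contradicts
(\ref{cone.say}.2). \qed

\begin{say}[Conics in index 1]\label{conics.say}
It is classical that every $x\in X$ lies on a possibly degenerate conic; we recall the reason.
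Consider the pairs consisting of a conic $Q\ni x$ and a tuple of forms $(F_i)$ that vanish on $Q$.
This space is proper over the vector space of tuples that vanish at $x$.
So it suffices to find one pair at which the projection is smooth. For smooth $Q$, this holds if
$$
(dF_i):H^0\bigl(N_{Q/\PP^N}(-x)\bigr)\to\textstyle\bigoplus_iH^0\bigl(\cO_Q(d_i)(-x)\bigr)
$$
is onto. On $Q\cong\PP^1$ these two sheaves are $\cO(3)\oplus\cO(1)^{N-2}$ and
$\bigoplus_i\cO(2d_i-1)$. Since $Q$ is a complete intersection and $d_i\geq2$, every homomorphism
between them comes from some $(F_i)$. Map $\cO(3)\oplus\cO(1)^{d_1-2}$ to the first summand and
$\cO(1)^{d_i}$ to the $i$th summand for $i>1$. For a suitable choice of monomials, these maps are
bijective on global sections.
\end{say}

\begin{say}[Cubics in index 1]
Let $x\in X$ be general. No line passes through $x$. So the conics through $x$ are smooth and free,
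and there are finitely many. By (\ref{conics.say}) there is at least one. A general free conic
avoids $\Sigma$ \cite[II.3.7]{Kol96}. The free conics move in families of dimension $n-1$, so
those that meet $\Sigma$ do not pass through $x$. By Lemma \ref{lines.lem}, each conic through $x$
therefore meets a finite, positive number of lines.

Let $\overline M_x$ be the space of 1-pointed stable maps of genus 0 and degree 3 to $X$ that send
the marked point to $x$. A member with reducible domain consists of a conic through $x$ and a line
that meets it. Thus such members exist, and there are finitely many. The space
$\overline M_{0,1}(X,3)$ has dimension at least $n+1$ at every point, so $\overline M_x$ has positive
dimension. Hence it contains a map with domain $\PP^1$. This map is free, and it is birational onto
its image because no line passes through $x$. This completes the proof of
Corollary \ref{cubics.cor}. \qed
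\end{say}

\end{document}
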